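# Minimax robust location estimation from functional data under arbitrary sampling designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk, up to constants, of estimating a Sobolev-smooth location function from discretely observed random fields on a Lipschitz domain in $\mathbb R^d$, for every sampling design with independent subjects. The risk depends on the design only through the expected number of distinct subjects observed near each point. Contaminating a fraction $\eta$ of the trajectories adds $\eta^2$. A weighted thin-plate M-estimator attains this risk under arbitrary within-subject dependence, without knowing $\eta$ or the law of the design. For unequal numbers of measurements we obtain an explicit effective sample size, which is in general determined by neither their harmonic nor their arithmetic mean. We also show that the estimator of Kalogridis, Nagy and Cavazzutti attains the parametric rate for every smoothness $r>d/2$, whereas their theorems need $r>2d$. Their condition $nh_{\max}^{4d}\to\infty$ is relaxed to $nh_{\max}^{d}\to\infty$, and this exponent is optimal.

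## 1 Introduction

A basic task of functional data analysis is to recover the centre $\mu_0$ of a random field on a domain $\mathcal I\subset\mathbb R^d$. The centre may be the pointwise mean, a quantile, or another M-functional. Each of $n$ subjects is usually recorded at finitely many points, so that the data are

$$Y_{ij}=\mu_0(T_{ij})+\epsilon_{ij},\qquad (j=1,\dots,m_i;\ i=1,\dots,n).\tag{1}$$

Here $T_{ij}\in\mathcal I$, and $\epsilon_{ij}$ combines measurement error with the deviation of the $i$th trajectory from $\mu_0$. Errors from the same subject are dependent.

For $d=1$, Cai and Yuan (2011) found the optimal rates under common and independent designs, with a phase transition between sparse and dense sampling. Kalogridis and Van Aelst (2023) obtained these rates for M-type smoothing splines. Kalogridis, Nagy and Cavazzutti (2026), henceforth KNC, treated general $d$ using thin-plate splines of order $r$ with penalty parameter $\lambda$. Their Theorems 2 and 3 bound the squared $L_2$ error in probability by

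$$\frac1n+h_{\max}^{2r}\qquad\text{and}\qquad \frac1n+\frac1{nm\lambda^{d/(2r)}}+\lambda .\tag{2}$$

The first bound concerns a common quasi-uniform design with fill distance $h_{\max}$. The second concerns i.i.d. sampling points whose density is bounded away from zero and infinity, and $m$ is the harmonic mean of the $m_i$.

Unequal $m_i$ have also been studied for mean estimation on an interval. Zhang and Wang (2016, 2018) compared and optimised weighting schemes. Gupta and Sriperumbudur (2026) proved a lower bound governed by the arithmetic mean of the $m_i$, which their upper bounds match in some regimes. Cai, Chakraborty and Vuursteen (2024) determined the rate up to logarithmic factors for uniform sampling, Gaussian noise and trajectories as smooth as the mean.

The theory behind (2) has three limitations. First, it requires $\lambda\asymp h_{\max}^{2r}$ with $nh_{\max}^{4d}\to\infty$ in the fixed design, and $n\lambda^{2d/r}\to\infty$ in the random design. Either condition forces $\lambda\gg n^{-r/(2d)}$, so (2) can be of order $n^{-1}$ only if $r>2d$. For the classical thin-plate spline, $r=d=2$, it stays above $n^{-1/2}$. Second, only two regular designs are covered, and even there the harmonic-mean rate need not be optimal. Third, the cost of outlying trajectories is not quantified.

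We address these limitations as follows.

1. For every design with independent subjects, deterministic or random, we prove matching non-asymptotic upper and lower bounds, with or without contamination (Theorems 1 and 2). The constants do not depend on the design, and there are no logarithmic factors.
2. For the KNC estimator itself, we prove (2) under conditions that permit the optimal $\lambda$ whenever $2r>d$ (Theorems 3 and 4). The new fixed-design exponent cannot be lowered (Proposition 3).
3. For i.i.d. sampling points and arbitrary $m_1,\dots,m_n$, we give the minimax rate in closed form (Corollary 2). It can be polynomially faster than (2).

**Notation.** Throughout, $\mathcal I$ is open, bounded and connected with Lipschitz boundary, and $r$ is an integer with $2r>d$. We write $B(x,h)$ for an open ball and $|A|$ for Lebesgue measure. The cone property of Lipschitz domains gives

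$$|B(x,h)\cap\mathcal I|\asymp h^d,\qquad (x\in\mathcal I,\ 0<h\le1).\tag{3}$$

The $L_2$ and supremum norms on $\mathcal I$ are $\|\cdot\|$ and $\|\cdot\|_\infty$. The Beppo Levi space $\mathrm{BL}_r$ consists of the continuous $f:\mathbb R^d\to\mathbb R$ for which

$$|f|_r^2=\sum_{|\alpha|=r}\frac{r!}{\alpha!}\int_{\mathbb R^d}|\partial^\alpha f|^2<\infty .$$

We put $\|f\|_h^2=\|f\|^2+h^{2r}|f|_r^2$ and, for $K>0$,

$$\mathcal F_K=\{f\in \mathrm{BL}_r:\|f\|_\infty\le K,\ |f|_r\le K\}.$$

The design is $\mathcal T=(\mathcal T_1,\dots,\mathcal T_n)$, where $\mathcal T_i=(T_{i1},\dots,T_{im_i})$ and $1\le m_i<\infty$. Positive constants $c,C$, and those implicit in $\asymp$, depend only on $\mathcal I$, $r$, $K$, the loss and the constants in the assumptions in force.

## 2 Weighted Thin-Plate Splines for Location Estimation

### 2.1 The Proposed Estimators

Let $\rho$ be a convex loss with $\rho(x)\to\infty$ as $|x|\to\infty$. For weights $w_{ij}$ and $\lambda>0$, consider

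$$L(f)=\sum_{i=1}^n\sum_{j=1}^{m_i}w_{ij}\,\rho\bigl(Y_{ij}-f(T_{ij})\bigr)+\lambda|f|_r^2,\qquad f\in\mathrm{BL}_r.\tag{4}$$

The KNC estimator, denoted $\widehat\mu_n^{\circ}$, minimises (4) with $w_{ij}=1/(nm_i)$.

Nearby measurements on one subject may carry no more information than a single one. We therefore count subjects rather than measurements. For $x\in\mathcal I$ and $h>0$, let

$$m_i(x,h)=\#\{j:T_{ij}\in B(x,h)\},\qquad N(x,h)=\#\{i:m_i(x,h)>0\}.$$

With $1/0=\infty$, define

$$V(h)=\int_{\mathcal I}\frac{dx}{N(x,h)},\qquad \widehat\lambda=\inf_{h>0}\{h^{2r}+V(h)\},\qquad \widehat h=\widehat\lambda^{1/(2r)}.$$

Then $|\mathcal I|/n\le\widehat\lambda\le \operatorname{diam}(\mathcal I)^{2r}+|\mathcal I|$. The function $V$ is nonincreasing and at least $|\mathcal I|/n$. Hence any $h$ that comes close enough to the infimum is smaller than $\widehat h$, and so

$$V(\widehat h)\le\widehat\lambda.\tag{5}$$

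Our weights are

$$w_{ij}=\int_{\mathcal I\cap B(T_{ij},\widehat h)}\frac{dx}{N(x,\widehat h)\,m_i(x,\widehat h)}.\tag{6}$$

Each point $x$ thus divides a unit of mass equally among the subjects seen near it. Each subject divides its share equally among its measurements there.

We define $\widehat\mu_n$ as a minimiser of (4) with the weights (6) and $\lambda=\widehat\lambda$. For bounds in expectation we use a bounded version $\widetilde\mu_n$. It is obtained by minimising the same criterion subject to $\max_{i,j}|f(T_{ij})|\le K$, and then truncating the solution to $[-K,K]$.

### 2.2 Existence, Characterization and Equivariance

The design is *unisolvent* if no nonzero polynomial of degree less than $r$ vanishes at all the sampling points. If it is not unisolvent, we set all estimators to zero. The next result adapts Theorem 1 and Proposition 2 of KNC.

**Proposition 1.** *Suppose that $\mathcal T$ is unisolvent and all $w_{ij}>0$. With or without the constraint, (4) has a minimiser, which can be chosen measurably. Every minimiser is a natural thin-plate spline with knots at the sampling points. For the choice (6) and $\lambda=\widehat\lambda$, the set of minimisers is equivariant under rigid motions applied jointly to $\mathcal I$ and $\mathcal T$.*

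All proofs are in the Appendix.

## 3 Rates of Convergence

### 3.1 General Design

Let $\psi(x)$ be a subgradient of $\rho$ at $x$. We make the following assumptions.

**(A1)** There are $\kappa,M_1>0$ such that $|\psi(x+y)-\psi(x)|\le M_1$ for all $x\in\mathbb R$ and $|y|\le\kappa$.

**(A2)** Given $\mathcal T$, the vectors $(\epsilon_{i1},\dots,\epsilon_{im_i})$, $i\le n$, are independent. There are $\sigma,\delta>0$ such that, for all $i,j$ and $|u|\le\kappa$,

$$\mathbb E\{\psi(\epsilon_{ij})\mid\mathcal T\}=0,\qquad \mathbb E\{\psi(\epsilon_{ij})^2\mid\mathcal T\}\le\sigma^2,\qquad u\,\mathbb E\{\psi(\epsilon_{ij}+u)\mid\mathcal T\}\ge\delta u^2 .$$

**(A3)** $\mathcal T_1,\dots,\mathcal T_n$ are independent.

Assumptions (A1) and (A2) follow from conditions (A3)–(A5) and (A7) of KNC, all of which are used in their proofs. We need neither their mean-square continuity condition (A6) nor identically distributed errors. The square, Huber, absolute and quantile losses satisfy (A1). When $\psi$ is bounded, the errors need not have any moments.

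Assumption (A3) holds for every deterministic design. It also permits random $m_i$, subject-specific sampling laws, and any dependence among the sampling points of one subject.

The data are *contaminated at level* $\eta\in[0,1]$ if each subject, independently of everything else, belongs to an unobserved set $\mathcal O$ with probability $\eta$, and the responses of the subjects in $\mathcal O$ are replaced by arbitrary values. These values may depend on the entire sample. Unless stated otherwise, $\eta=0$.

The quantity that governs the risk is

$$\mathcal R_n=\inf_{h>0}\{h^{2r}+\overline V(h)\},\qquad \overline V(h)=\int_{\mathcal I}\frac{dx}{\overline N(x,h)},\qquad \overline N(x,h)=\mathbb E N(x,h).\tag{7}$$

For a deterministic design, $\mathcal R_n=\widehat\lambda$.

**Theorem 1.** *Suppose that (A1)–(A3) hold.*

*(a) If $|\mu_0|_r\le K$, then for all $t>0$,*

$$\mathbb P\bigl(\|\widehat\mu_n-\mu_0\|^2>t\,\mathcal R_n\bigr)\le C t^{-1}+C\,\mathcal R_n^{1-d/(2r)} .$$

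*In particular, $\|\widehat\mu_n-\mu_0\|^2=O_{\mathbb P}(\mathcal R_n)$ whenever $\mathcal R_n\to0$.*

*(b) Let the data be contaminated at level $\eta$, with $\psi$ bounded if $\eta>0$. Then, for all $\mu_0\in\mathcal F_K$,*

$$\mathbb E\|\widetilde\mu_n-\mu_0\|^2\le C(\mathcal R_n+\eta^2).$$

For the converse, let $Z$ be standard normal. The function $u\mapsto\mathbb E\psi(Z+u)$ is smooth, has a positive derivative and takes both signs. Let $b$ be its root, which is zero for symmetric losses.

We call the errors *Gaussian* if $\epsilon_{ij}=b+G_i(T_{ij})$, where the $G_i$ are i.i.d. centred Gaussian fields with continuous paths and unit variance, independent of $\mathcal T$. Such errors satisfy (A2) with $\sigma$ and $\delta$ depending only on $\rho$ and $\kappa$.

**Theorem 2.** *Consider any design satisfying (A3) and any $\eta\in[0,1]$. For every estimator $\bar\mu$, there are $\mu_0\in\mathcal F_K$, Gaussian errors and a contamination at level $\eta$ such that*

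$$\mathbb P\bigl(\|\bar\mu-\mu_0\|^2\ge c\,(\mathcal R_n+\eta^2)\bigr)\ge 1/10,$$

*where $c>0$ depends only on $\mathcal I$, $r$ and $K$.*

Thus, once the constants in (A2) admit Gaussian errors, the minimax risk over $\mathcal F_K$ is of order $\mathcal R_n+\eta^2$ for each individual design.

The ingredients of (7) have precedents. Golovkine, Klutchnikoff and Patilea (2021) use the number of curves observed near a point to choose bandwidths. For regression with independent observations, Pathak, Ma and Wainwright (2022) use integrals of reciprocal ball probabilities to obtain rates that are optimal over families of covariate shifts, for Hölder smoothness at most one. To our knowledge, the characterisation in Theorems 1 and 2 is new even for the square loss.

All our upper bounds come from one inequality for general weights.

**Proposition 2.** *There is $h_0\in(0,1]$, depending only on $\mathcal I$ and $r$, with the following property. Assume (A1) and (A2), condition on $\mathcal T$, and allow contamination as in Theorem 1(b). Let $a_0>0$, $h\le h_0$ and $\lambda\ge a_0h^{2r}$. Suppose that $w_{ij}=\int_{\mathcal I}a_{ij}$, where $a_{ij}\ge0$ is bounded, measurable and zero outside $B(T_{ij},h)$. Suppose also that $a:=\sum_{i,j}a_{ij}\ge a_0$ almost everywhere on $\mathcal I$. Put*

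$$v=\sum_i\Bigl(\sum_ja_{ij}\Bigr)^2,\qquad \Delta=\int_{\mathcal I}(v+\eta^2a^2)+\lambda|\mu_0|_r^2 .$$

*(a) Any minimiser $\widehat f$ of (4) satisfies $\mathbb E\min\{\|\widehat f-\mu_0\|^2,h^d\}\le C\Delta$.*

*(b) If $\|\mu_0\|_\infty\le K$, any minimiser $\widehat f$ subject to $\max_{i,j}|f(T_{ij})|\le K$ satisfies $\mathbb E\|\widehat f-\mu_0\|^2\le C\Delta$.*

KNC control the nonlinear part of the loss by a single entropy bound over $\mathcal I$, which is the source of their side conditions. We instead write the loss as an integral of local losses over balls of radius $h$. After rescaling, each local problem involves one fixed Sobolev space, so its entropy contributes only a constant.

### 3.2 Fixed Design

Suppose that all subjects are observed at the same deterministic points $T_1,\dots,T_m$. Let $h_{\max}=\sup_{x\in\mathcal I}\min_j|x-T_j|$ and $h_{\min}=\min_{j\ne k}|T_j-T_k|$.

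**Corollary 1.** *For every common design, $\mathcal R_n=|\mathcal I|/n+h_{\max}^{2r}$.*

Our estimator therefore attains the first rate in (2) with no quasi-uniformity and no relation between $n$ and $h_{\max}$. When the design is quasi-uniform, meaning that $h_{\max}\le Qh_{\min}$ for a constant $Q\ge1$, reweighting is unnecessary.

**Theorem 3.** *Assume (A1), (A2), $\mu_0\in\mathrm{BL}_r$ and quasi-uniformity. If $\lambda\to0$, $\lambda\ge ch_{\max}^{2r}$ and $n\lambda^{d/(2r)}\to\infty$, then*

$$\|\widehat\mu_n^\circ-\mu_0\|^2=O_{\mathbb P}(n^{-1}+\lambda).$$

For $\lambda\asymp n^{-1}+h_{\max}^{2r}$, the conditions hold as soon as $n\to\infty$ and $h_{\max}\to0$. For the KNC choice $\lambda\asymp h_{\max}^{2r}$, they additionally require $nh_{\max}^d\to\infty$. The theorem holds uniformly over the error laws in (A2), and in this sense the exponent $d$ is optimal.

**Proposition 3.** *Let $\rho(x)=\int_0^x\operatorname{arsinh}(s)\,ds$ and $\mu_0=0$. Consider quasi-uniform designs with $nh_{\max}^d\to0$, and let $\lambda\asymp h_{\max}^{2r}$. There are error laws, depending on $n$ and satisfying (A2) with $\kappa=\sigma=1$ and $\delta=1/4$, and numbers $A_n\to\infty$ such that*

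$$\liminf_{n\to\infty}\mathbb P\bigl(\|\widehat\mu_n^\circ-\mu_0\|^2\ge A_n(n^{-1}+h_{\max}^{2r})\bigr)\ge e^{-1}.$$

### 3.3 Random Design

We now take the random design of KNC and write $\gamma=2r/(2r+d)$.

**(B1)** The $m_i$ are deterministic, and the $T_{ij}$ are i.i.d. with a density bounded away from zero and infinity on $\mathcal I$.

**Theorem 4.** *Assume (A1), (A2), (B1) and $\mu_0\in\mathrm{BL}_r$, and let $m$ be the harmonic mean of the $m_i$. If $\lambda\to0$, $n\lambda^{d/(2r)}\to\infty$ and $nm\lambda^{d/r}\to\infty$, then*

$$\|\widehat\mu_n^\circ-\mu_0\|^2=O_{\mathbb P}\Bigl(\frac1n+\frac1{nm\lambda^{d/(2r)}}+\lambda\Bigr).$$

Both growth conditions are weaker than $n\lambda^{2d/r}\to\infty$. Because $2r>d$, they hold automatically for $\lambda\asymp n^{-1}+(nm)^{-\gamma}$. The KNC estimator therefore always attains the rate $n^{-1}+(nm)^{-\gamma}$. With the weights (6), one can do better.

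**Corollary 2.** *Assume (B1), and order the subjects so that $m_1\ge\dots\ge m_n$. Then $\mathcal R_n\asymp1/n_{\mathrm{eff}}$, where*

$$n_{\mathrm{eff}}=\min_{0\le k\le n}\Bigl\{k+\Bigl(\sum_{i>k}m_i\Bigr)^{\gamma}\Bigr\}.$$

For equal $m_i$, concavity in $k$ gives $n_{\mathrm{eff}}=\min\{n,(nm)^\gamma\}$, the familiar phase transition.

Now fix $s\in(\gamma,1)$, and give $\lceil n^s\rceil$ subjects $n^2$ measurements each and the others one. The minimax rate is then $n^{-s}$. The harmonic mean is bounded, so (2) gives at best $n^{-\gamma}$. Substituting the arithmetic mean would give $n^{-1}$, which no estimator attains.

Formula (7) also applies when (B1) fails. Take $\mathcal I=(0,1)$, $m_i=m$, and i.i.d. points with density proportional to $t^\alpha$, where $\alpha>1$. Then $\overline N(x,h)\asymp n\min\{1,mh(x+h)^\alpha\}$ for $h\le1$. Hence $\overline V(h)\asymp n^{-1}+(nmh^{\alpha})^{-1}$, and

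$$\mathcal R_n\asymp n^{-1}+(nm)^{-2r/(2r+\alpha)}.$$

The phase transition moves from $m\asymp n^{1/(2r)}$ to $m\asymp n^{\alpha/(2r)}$.

## 4 Computation and Smoothing Parameter Selection

By Proposition 1, both minimisation problems are finite-dimensional and convex. They differ from the problem solved by KNC only in the observation weights and, for $\widetilde\mu_n$, in a set of linear constraints.

The weights and the penalty parameter depend only on the sampling points and on $\mathcal I$. It is not necessary to compute $\widehat h$ exactly. The proof of Theorem 1 applies to any design-dependent $h$ with $V(h)\le h^{2r}\le C\widehat\lambda$, used with $\lambda=h^{2r}$. By (5), the smallest $h\in\{2^k:k\in\mathbb Z\}$ with $V(h)\le h^{2r}$ is such a choice.

## 5 Discussion

When within-subject dependence is unrestricted, local counts of distinct subjects determine how well the location function can be estimated. A single convex thin-plate criterion attains this accuracy for every design.

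The lower bound uses error fields that oscillate on the scale of the optimal bandwidth, as the model of KNC allows. If the trajectories are known to be as smooth as $\mu_0$, faster rates can occur in unbalanced designs; see Cai, Chakraborty and Vuursteen (2024). We have also treated $r$ and $\mathcal I$ as known, and allowed contamination of the responses but not of the sampling points. Adaptation to unknown smoothness under arbitrary designs is a natural next question.

## Appendix: Proofs

**Proof of Proposition 1.** We use Duchon's (1977) interpolation theorem. For prescribed values $y$ on a finite unisolvent set, there is a unique interpolant in $\mathrm{BL}_r$ of least seminorm. It is a natural thin-plate spline and is linear in $y$.

Every minimiser of (4) must therefore be such a spline. The problem reduces to minimising a continuous coercive function of $y$ over a Euclidean space or a cube, so a minimiser exists. On each of the countably many events fixing the $m_i$ and the ties among the $T_{ij}$, this function is continuous in $y$ and measurable in the data. A measurable minimiser then exists by Rockafellar and Wets (1998, Theorem 14.37).

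Finally, a rigid motion leaves $V$, $\widehat\lambda$, the weights and the seminorm unchanged. ∎

We need two lemmas for Proposition 2. Let $U=B(0,1)$, and let $H$ be the Sobolev space $H^r(U)$ with $\|f\|_H^2=\sum_{|\alpha|\le r}\|\partial^\alpha f\|^2_{L_2(U)}$. Since $2r>d$, we have $\sup_U|f|\le C\|f\|_H$.

For $g\in\mathrm{BL}_r$, let $\widetilde g$ be the Stein extension of $g|_{\mathcal I}$ to $\mathbb R^d$. By Adams and Fournier (2003, Theorems 5.2 and 5.24),

$$\|\widetilde g\|_{L_2(\mathbb R^d)}\le C\|g\|,\qquad |\widetilde g|_r^2\le C(\|g\|^2+|g|_r^2).$$

Given $h$, define $g_x\in H$ by $g_x(z)=\widetilde g(x+hz)$. Part (ii) of the next lemma is essentially Proposition 3 of KNC. Part (iii) is a sampling inequality in the spirit of Utreras (1988), in a form that needs no separation of the points.

**Lemma 1.** *There are $h_0\in(0,1]$ and $C_0$, depending only on $\mathcal I$ and $r$, such that for all $h\le h_0$ and $g\in\mathrm{BL}_r$:*

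*(i) $\int_{\mathcal I}\|g_x\|_H^2\,dx\le C_0\|g\|_h^2$;*

*(ii) $\|g\|_\infty^2\le C_0h^{-d}\|g\|_h^2$;*

*(iii) $\|g\|_h^2\le C_0\bigl\{\int_{\mathcal I}\inf_{B(x,h)\cap\mathcal I}g^2\,dx+h^{2r}|g|_r^2\bigr\}$.*

**Proof.** A change of variables and Fubini's theorem give

$$\int_{\mathbb R^d}\|\partial^\alpha g_x\|^2_{L_2(U)}dx=|U|h^{2|\alpha|}\|\partial^\alpha\widetilde g\|^2_{L_2(\mathbb R^d)},\qquad \|\partial^\alpha g_x\|^2_{L_2(U)}\le h^{2|\alpha|-d}\|\partial^\alpha\widetilde g\|^2_{L_2(\mathbb R^d)}.$$

For each $\theta>0$ there is $C_\theta$ with $\sum_{k=1}^ry^k\le\theta+C_\theta y^r$ for all $y\ge0$. Plancherel's theorem and the extension bounds then yield

$$\sum_{1\le|\alpha|\le r}h^{2|\alpha|}\|\partial^\alpha\widetilde g\|^2_{L_2(\mathbb R^d)}\le C(\theta+C_\theta h^{2r})\|g\|^2+CC_\theta h^{2r}|g|_r^2.\tag{8}$$

Taking $\theta=1$ proves (i). It also proves (ii), because $|g(x)|\le C\|g_x\|_H$ on $\mathcal I$.

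For (iii), put $\omega(x)=\sup_U g_x-\inf_U g_x$. Apply the Sobolev and Poincaré inequalities to $g_x$ minus its average over $U$. This gives

$$\omega(x)^2\le C\sum_{1\le|\alpha|\le r}\|\partial^\alpha g_x\|^2_{L_2(U)}.$$

Choosing first $\theta$ and then $h_0$ small in (8), we obtain $\int_{\mathcal I}\omega^2\le\frac14\|g\|^2+Ch^{2r}|g|_r^2$. Now integrate the inequality

$$g(x)^2\le2\inf_{B(x,h)\cap\mathcal I}g^2+2\omega(x)^2$$

over $\mathcal I$, and absorb $\frac12\|g\|^2$ into the left side. ∎

In Lemma 2 and the proof of Proposition 2, all expectations are conditional on $\mathcal T$. Let $[u]$ denote $u$ truncated to $[-\kappa,\kappa]$, and set

$$\Gamma(e,u)=\int_0^{[u]}\{\psi(e)-\psi(e-s)\}\,ds.$$

By (A1), $\Gamma(e,\cdot)$ is $M_1$-Lipschitz, and it vanishes at zero. For $|u|\le\kappa$, the definition and (A2) give

$$\rho(e-u)-\rho(e)=-\psi(e)u+\Gamma(e,u),\qquad \mathbb E\,\Gamma(\epsilon_{ij},u)\ge\delta u^2/2.\tag{9}$$

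**Lemma 2.** *Fix $z_{ij}\in U$ and numbers $a_{ij}\ge0$. Put $a_i=\sum_ja_{ij}$ and $v=\sum_ia_i^2$. For $f\in H$, let*

$$\Lambda(f)=\sum_{i,j}a_{ij}\psi(\epsilon_{ij})f(z_{ij}),\qquad \nu(f)=\sum_{i,j}a_{ij}\bigl\{\Gamma(\epsilon_{ij},f(z_{ij}))-\mathbb E\,\Gamma(\epsilon_{ij},f(z_{ij}))\bigr\}.$$

*Then, for every $\theta>0$,*

$$\mathbb E\sup_{f\in H}\bigl\{|\Lambda(f)|+|\nu(f)|-2\theta\|f\|_H^2\bigr\}\le C_\theta\,v .$$

**Proof.** We may assume $v>0$. Let $k_z\in H$ represent evaluation at $z$, so that $\|k_z\|_H\le C$. The functional $\Lambda$ is represented by $\sum_i\xi_i$, where $\xi_i=\sum_ja_{ij}\psi(\epsilon_{ij})k_{z_{ij}}$.

The $\xi_i$ are independent and centred. Minkowski's inequality gives $\mathbb E\|\xi_i\|_H^2\le C\sigma^2a_i^2$, whatever the dependence within subject $i$. Hence

$$\mathbb E\sup_f\{|\Lambda(f)|-\theta\|f\|_H^2\}=\frac1{4\theta}\,\mathbb E\Bigl\|\sum_i\xi_i\Bigr\|_H^2\le C_\theta v.$$

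Next, $\nu(f)-\nu(f')$ is a sum of $n$ independent centred variables, the $i$th bounded by $2M_1a_i\sup_U|f-f'|$. By Hoeffding's inequality, $\nu$ has sub-Gaussian increments in the metric $C\sqrt v\sup_U|f-f'|$.

The ball of radius $t$ in $H$ has $\varepsilon$-entropy at most $C(t/\varepsilon)^{d/r}$ in the supremum norm (Birman and Solomjak, 1967). Put $S(t)=\sup_{\|f\|_H\le t}|\nu(f)|$. Since $\nu(0)=0$, Dudley's bound in the sub-Gaussian Orlicz norm (van der Vaart and Wellner, 1996, Corollary 2.2.5) gives

$$\{\mathbb E S(t)^4\}^{1/4}\le C\sqrt v\int_0^{Ct}(t/\varepsilon)^{d/(2r)}d\varepsilon\le Ct\sqrt v .$$

We conclude by the standard peeling device. With $t_k=2^k\sqrt v$,

$$\sup_f\{|\nu(f)|-\theta\|f\|_H^2\}\le S(t_0)+\sum_{k\ge1}\bigl(S(t_k)-\theta t_{k-1}^2\bigr)_+ .$$

Since $(S-y)_+\le S^4/y^3$ for $y>0$, the right side has expectation at most

$$Cv+C\theta^{-3}\sum_{k\ge1}\frac{t_k^4v^2}{t_{k-1}^6}\le Cv+C\theta^{-3}v\sum_{k\ge1}4^{-k}.\qquad∎$$

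**Proof of Proposition 2.** Take $h_0$ from Lemma 1, and let $\theta>0$ be fixed below. For $x\in\mathcal I$, apply Lemma 2 with $a_{ij}=a_{ij}(x)$ and $z_{ij}=(T_{ij}-x)/h$, omitting the terms with $a_{ij}(x)=0$.

Let $W_x\ge0$ be the resulting supremum, so that $\mathbb EW_x\le C_\theta v(x)$. It is jointly measurable, because the supremum can be taken over a countable dense subset of $H$. Also put $o(x)=\sum_{i\in\mathcal O}\sum_ja_{ij}(x)$. Then $\mathbb E\,o(x)^2\le\eta^2a(x)^2+v(x)$.

Let $g\in\mathrm{BL}_r$ satisfy $\max_{i,j}|g(T_{ij})|\le\kappa$, and define the local loss difference

$$D_x(g)=\sum_{i,j}a_{ij}(x)\bigl\{\rho(Y_{ij}-\mu_0(T_{ij})-g(T_{ij}))-\rho(Y_{ij}-\mu_0(T_{ij}))\bigr\}.$$

Note that $g(T_{ij})=g_x(z_{ij})$ whenever $a_{ij}(x)>0$. If $\eta>0$, restoring the uncontaminated responses changes $D_x(g)$ by at most

$$2\sup|\psi|\;o(x)\sup_U|g_x|\le\theta\|g_x\|_H^2+C_\theta\,o(x)^2 .$$

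For the uncontaminated responses, (9) bounds the local loss difference below by

$$\frac\delta2\sum_{i,j} a_{ij}(x)g(T_{ij})^2-|\Lambda(g_x)|-|\nu(g_x)|.$$

Therefore, for almost every $x$,

$$D_x(g)\ge\frac{\delta a_0}{2}\inf_{B(x,h)\cap\mathcal I}g^2-3\theta\|g_x\|_H^2-W_x-C_\theta\,o(x)^2 .$$

The penalty satisfies

$$\lambda|\mu_0+g|_r^2-\lambda|\mu_0|_r^2\ge\tfrac12a_0h^{2r}|g|_r^2-2\lambda|\mu_0|_r^2.$$

Integrate the bound for $D_x(g)$ over $\mathcal I$, add the penalty, and use Lemma 1(i) and (iii). This gives

$$L(\mu_0+g)-L(\mu_0)\ge\Bigl(\frac{a_0\min(\delta,1)}{2C_0}-3\theta C_0\Bigr)\|g\|_h^2-W,$$

where

$$W=\int_{\mathcal I}\{W_x+C_\theta\,o(x)^2\}\,dx+2\lambda|\mu_0|_r^2.$$

Fix $\theta$ so that the bracket is a positive constant $c$. Then $\mathbb EW\le C\Delta$, and simultaneously for all $g$ with $\max_{i,j}|g(T_{ij})|\le\kappa$,

$$L(\mu_0+g)-L(\mu_0)\ge c\|g\|_h^2-W.\tag{10}$$

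For (a), we localise by convexity, as in van de Geer (2002). Let $\widehat g=\widehat f-\mu_0$, $\varrho^2=\kappa^2h^d/C_0$ and $s=\min\{1,\varrho/\|\widehat g\|_h\}$. Lemma 1(ii) gives $\|s\widehat g\|_\infty\le\kappa$, and convexity gives $L(\mu_0+s\widehat g)\le L(\mu_0)$. By (10),

$$c\min\{\|\widehat g\|_h^2,\varrho^2\}\le W.$$

Taking expectations proves (a).

For (b), we may assume $\kappa\ge2K$. Indeed, if $\kappa<2K$, then (A1) and (A2) hold on $[-2K,2K]$ with constants $\lceil2K/\kappa\rceil M_1$ and $\delta\kappa/(2K)$, the latter by monotonicity of $\psi$. Now $\mu_0$ is feasible and $\max_{i,j}|\widehat g(T_{ij})|\le2K$. So (10) applies directly and gives $c\|\widehat g\|_h^2\le W$. ∎

The next lemma compares the realised design with its law.

**Lemma 3.** *Under (A3), $\mathbb E\widehat\lambda\le C\mathcal R_n$.*

**Proof.** Put $h=\mathcal R_n^{1/(2r)}$. Since $\widehat\lambda\le C$, we may assume $h\le1$. The argument for (5) gives $\overline V(h)\le h^{2r}$.

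Cover $\mathcal I$ by at most $Ch^{-d}$ balls $B(x_k,h)$ with $x_k\in\mathcal I$. For $x\in B(x_k,h)$,

$$B(x,h)\subset B(x_k,2h)\subset B(x,3h).\tag{11}$$

The first inclusion and (3) give $ch^d/\overline N(x_k,2h)\le\overline V(h)$. Hence $\overline N(x_k,2h)\ge ch^{d-2r}$.

By (A3), $N(x_k,2h)$ is a sum of independent Bernoulli variables. Chernoff's inequality shows that $N(x_k,2h)\ge\overline N(x_k,2h)/2$ for all $k$, except on an event of probability at most

$$Ch^{-d}\exp(-ch^{d-2r})\le Ch^{2r}.$$

Outside this event, (11) gives $N(x,3h)\ge\overline N(x,h)/2$ throughout $\mathcal I$. Thus $\widehat\lambda\le(3h)^{2r}+2\overline V(h)\le Ch^{2r}$. On the exceptional event we use $\widehat\lambda\le C$. ∎

**Proof of Theorem 1.** Condition on $\mathcal T$, and suppose first that $\widehat h\le h_0$. By (5), $N(x,\widehat h)\ge1$ almost everywhere. Lemma 1(iii), applied to polynomials of degree less than $r$, then shows that $\mathcal T$ is unisolvent.

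Let $a_{ij}$ be the integrand in (6), extended by zero. Almost everywhere, $a=1$ and $v(x)=1/N(x,\widehat h)$. By (5), Proposition 2 applies with $a_0=1$, $h=\widehat h$ and $\Delta\le C(\widehat\lambda+\eta^2)$.

In the setting of (a), Markov's inequality gives

$$\mathbb P\bigl(\|\widehat\mu_n-\mu_0\|^2>t\mathcal R_n\mid\mathcal T\bigr)\le\frac{C\widehat\lambda}{t\mathcal R_n}+C\widehat\lambda^{1-d/(2r)}.$$

In the setting of (b), truncation cannot increase the error, so

$$\mathbb E\bigl(\|\widetilde\mu_n-\mu_0\|^2\mid\mathcal T\bigr)\le C(\widehat\lambda+\eta^2).$$

If $\widehat h>h_0$, both inequalities hold after enlarging $C$, because their left sides are at most $1$ and $4K^2|\mathcal I|$. Take expectations, and apply Jensen's inequality and Lemma 3. ∎

**Proof of Theorem 2.** It suffices to prove the bounds $c\mathcal R_n$ and $c\eta^2$ separately.

*The term $\mathcal R_n$.* We leave the responses in $\mathcal O$ unchanged. We use Assouad's hypercube method (see Tsybakov, 2009), with amplitudes and error covariance adapted to the design.

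Since $\mathcal R_n\le C$, there is a constant $c_1\le1/2$ such that $h=(c_1\mathcal R_n)^{1/(2r)}\le1$. By (7), $\overline V(h)\ge\mathcal R_n-h^{2r}\ge h^{2r}$. Moreover,

$$\overline V(h)=\int_{[0,2h)^d}\ \sum_{x\in(y+2h\mathbb Z^d)\cap\mathcal I}\frac1{\overline N(x,h)}\,dy .$$

Hence some shifted lattice has points $x_1,\dots,x_J\in\mathcal I$ with $\sum_k1/\overline N(x_k,h)\ge2^{-d}h^{2r-d}$. The balls $B(x_k,h)$ are disjoint. For any $c_2\in(0,2^{-d}]$, we can therefore choose $\beta_k\ge0$ with

$$\beta_k^2\,\overline N(x_k,h)\le1,\qquad \sum_k\beta_k^2=c_2h^{2r-d}.$$

Fix $\phi\in C_c^\infty(U)$ with $0\le\phi\le1$ and $\phi=1$ on $B(0,1/2)$. Put $\phi_k=\phi((\cdot-x_k)/h)$ and $\mu_\tau=\sum_k\tau_k\beta_k\phi_k$ for $\tau\in\{-1,1\}^J$. Then $|\mu_\tau|_r^2=c_2|\phi|_r^2$ and $\|\mu_\tau\|_\infty^2\le c_2$. So $\mu_\tau\in\mathcal F_K$ when $c_2$ is a small enough constant.

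With independent standard normal $Z_{ik}$, let

$$G_i=\sum_{k=1}^JZ_{ik}\phi_k+Z_{i0}\Bigl(1-\sum_{k=1}^J\phi_k^2\Bigr)^{1/2}.$$

These fields are i.i.d., centred, continuous and of unit variance.

Draw $\tau$ uniformly and take $\mu_0=\mu_\tau$. Reveal $\mathcal T$, all the $Z_{i0}$, and the variables $\tau_k\beta_k+Z_{ik}$ for those pairs $(i,k)$ with $m_i(x_k,h)>0$. The data are a function of the revealed quantities.

Given $\mathcal T$, the only revealed information about $\tau_k$ consists of $N(x_k,h)$ independent normal variables with mean $\tau_k\beta_k$ and variance one. Writing $\Phi$ for the normal distribution function, any guess $\widehat\tau_k$ thus satisfies

$$\mathbb P(\widehat\tau_k\ne\tau_k)\ge\mathbb E\,\Phi\bigl(-\beta_kN(x_k,h)^{1/2}\bigr)\ge\Phi(-1)>0.15 .$$

The second step is Jensen's inequality for the convex decreasing function $y\mapsto\Phi(-\sqrt y)$.

Let $\widehat\tau_k\in\{-1,1\}$ be the sign of $\int_{\mathcal I}\bar\mu\phi_k$, with ties broken arbitrarily. Since the supports are disjoint,

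$$\|\bar\mu-\mu_\tau\|^2\ge S:=\sum_k\beta_k^2\|\phi_k\|^2\,\mathbf 1\{\widehat\tau_k\ne\tau_k\}.$$

Put $A=\sum_k\beta_k^2\|\phi_k\|^2$. By (3), $A\ge ch^{2r}$. Since $S\le A$ and $\mathbb ES\ge0.15A$, we get $\mathbb P(S\ge A/20)\ge1/10$. The same bound then holds for at least one fixed $\tau$.

*The term $\eta^2$.* We follow the two-point argument of Chen, Gao and Ren (2018). Let $\eta>0$, let each $G_i$ be constant on $\mathcal I$, and let $\mu_0$ be one of the constants $0$ and $\beta=\min(1,K)\eta$.

Each uncontaminated subject reports a single repeated value, with normal density $p_0$ or $p_\beta$. The total variation distance $D$ between these densities is at most $\beta\le\eta$. The density $q=\max(p_0,p_\beta)/(1+D)$ therefore dominates both $(1-\eta)p_0$ and $(1-\eta)p_\beta$.

Under either hypothesis, contamination can thus make the reported values i.i.d. with density $q$. The two laws of the data then coincide. Under one of them, $\|\bar\mu-\mu_0\|^2\ge\beta^2|\mathcal I|/4$ with probability at least $1/2$. ∎

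**Proof of Corollary 1.** If $h>h_{\max}$, then $N(\cdot,h)=n$ on $\mathcal I$. If $h<h_{\max}$, then $N(\cdot,h)$ vanishes on a nonempty open subset of $\mathcal I$, so $V(h)=\infty$. ∎

For Theorems 3 and 4, we write the KNC weights as $1/(nm_i)=\int_{\mathcal I}a_{ij}$, where

$$a_{ij}(x)=\frac{\mathbf 1\{x\in B(T_{ij},h)\}}{nm_i\,|B(T_{ij},h)\cap\mathcal I|}.$$

By (3), for $h\le1$,

$$\sum_ja_{ij}(x)\asymp\frac{m_i(x,h)}{nm_ih^d}.\tag{12}$$

As before, $a\ge a_0$ and $h\le h_0$ imply unisolvency through Lemma 1(iii).

**Proof of Theorem 3.** Take $h=\max\{2h_{\max},\lambda^{1/(2r)}\}\asymp\lambda^{1/(2r)}$, which tends to zero. We claim that

$$m_i(x,h)\asymp(h/h_{\max})^d,\qquad m\asymp h_{\max}^{-d}.$$

The upper bounds follow by comparing volumes, since the balls of radius $h_{\max}/(2Q)$ about the $T_j$ are disjoint. For the lower bounds, the closed balls of radius $h_{\max}$ about the $T_j$ cover $\mathcal I$. Those that meet $B(x,h/2)\cap\mathcal I$ have their centres in $B(x,h)$, and (3) applies.

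By (12), $a\asymp1$ and $v\asymp1/n$. Proposition 2(a) gives

$$\mathbb E\min\{\|\widehat\mu_n^\circ-\mu_0\|^2,h^d\}=O(n^{-1}+\lambda).$$

The hypotheses and $2r>d$ imply $n^{-1}+\lambda=o(h^d)$. Markov's inequality completes the proof. ∎

**Proof of Proposition 3.** Write $h=h_{\max}$. Then $m\asymp h^{-d}$, and $M:=(m/n)^{1/2}\to\infty$. Put $p=1/(nm)$ and $y=\sinh\sqrt{nm}$. Let the $\epsilon_{ij}$ be i.i.d., equal to zero with probability $1-p$ and to $\pm y$ with probability $p/2$ each.

The score $\psi=\operatorname{arsinh}$ is odd, increasing and $1$-Lipschitz. Hence $\mathbb E\psi(\epsilon_{ij})=0$ and $\mathbb E\psi(\epsilon_{ij})^2=1$. For $|u|\le1$ and $nm\ge2$,

$$u\,\mathbb E\psi(\epsilon_{ij}+u)\ge(1-p)u\psi(u)\ge u^2/4.$$

So (A1) and (A2) hold.

With probability $(1-p)^{nm-1}\ge e^{-1}$, exactly one error is nonzero. Work on this event. By symmetry, suppose that this error equals $y$ and occurs at the point $t_0$. Since $\rho\ge0$ is convex and $\psi(y)/n=M$,

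$$m\{L(g)-L(0)\}\ge m\lambda|g|_r^2-Mg(t_0),\qquad g\in\mathrm{BL}_r.\tag{13}$$

Let $\ell=M^{1/(2d)}$ and $u=c_3M\ell^{2r-d}$. With $\phi$ as in the proof of Theorem 2, put $g^*=u\,\phi((\cdot-t_0)/(\ell h))$. Its support contains at most $C\ell^d$ design points.

As $u$ is at most polynomial in $m$, we have $u\le y/2$ for large $n$. Concavity of $\psi$ on $[0,\infty)$ then gives $\psi(y-u)\ge\psi(y)/2$. Hence

$$m\{L(g^*)-L(0)\}\le C\ell^du\,\psi(u)-\tfrac12Mu+C\ell^{d-2r}u^2\le-\tfrac14Mu .$$

The last step holds for a small constant $c_3$ and large $n$, because $\ell^d\psi(u)=O(\sqrt M\log M)$.

Put $F=\widehat\mu_n^\circ(t_0)$. Since $L(\widehat\mu_n^\circ)\le L(g^*)$, inequality (13) gives $F\ge u/4$ and $m\lambda|\widehat\mu_n^\circ|_r^2\le MF$. Together these imply

$$|\widehat\mu_n^\circ|_r^2\le C(\ell h)^{d-2r}F^2.$$

Apply Lemma 1(ii) at scale $s=c_4\ell h$, which tends to zero. For a small enough constant $c_4$,

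$$F^2\le C_0s^{-d}\|\widehat\mu_n^\circ\|^2+F^2/2.$$

Therefore $\|\widehat\mu_n^\circ\|^2\ge c(\ell h)^du^2\asymp\ell^{4r-d}/n$. The claim follows because $\ell\to\infty$ and $h^{2r}=o(1/n)$. ∎

**Proof of Theorem 4.** Take $h=\lambda^{1/(2r)}$. Cover $\mathcal I$ by at most $Ch^{-d}$ balls $B(x_k,h/2)$ with $x_k\in\mathcal I$. Let

$$P_k=\sum_i\frac{m_i(x_k,h/2)}{nm_i}.$$

By (B1) and (3), $\mathbb EP_k\asymp h^d$ and $\operatorname{Var}P_k\le\mathbb EP_k/(nm)$. Let $\mathcal E$ be the event that $P_k\ge\mathbb EP_k/2$ for all $k$. Chebyshev's inequality and a union bound give

$$\mathbb P(\mathcal E^c)\le C/(nmh^{2d})\to0.$$

On $\mathcal E$, (12) shows that $a\ge c$ throughout $\mathcal I$. Also $\mathbb E\,m_i(x,h)^2\le C(m_ih^d+m_i^2h^{2d})$, so (12) gives

$$\mathbb E\,v(x)\le C\{n^{-1}+(nmh^d)^{-1}\}.$$

Apply Proposition 2(a) on $\mathcal E$ and average over the design:

$$\mathbb E\bigl[\mathbf 1_{\mathcal E}\min\{\|\widehat\mu_n^\circ-\mu_0\|^2,h^d\}\bigr]=O\bigl(n^{-1}+(nmh^d)^{-1}+\lambda\bigr).$$

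By hypothesis, the rate on the right is $o(h^d)$. Markov's inequality completes the proof. ∎

**Proof of Corollary 2.** Put $S_k=\sum_{i>k}m_i$. We have $1-(1-p)^{m_i}\asymp\min(1,m_ip)$ for $p\in[0,1]$. So, for $h\le1$, (B1) and (3) give

$$\overline N(x,h)\asymp\sum_i\min(1,m_ih^d)=\min_{0\le k\le n}(k+h^dS_k).$$

Take $h_*=n_{\mathrm{eff}}^{-1/(2r)}\le1$, so that $h_*^d\,n_{\mathrm{eff}}^{1/\gamma}=n_{\mathrm{eff}}$.

For every $k$, either $k\ge n_{\mathrm{eff}}/2$ or $S_k\ge(n_{\mathrm{eff}}/2)^{1/\gamma}$. As $1/\gamma<2$, it follows that $k+h_*^dS_k\ge n_{\mathrm{eff}}/4$. For the $k$ that attains $n_{\mathrm{eff}}$, we have $k+h_*^dS_k\le2n_{\mathrm{eff}}$.

Hence $\overline V(h_*)\asymp h_*^{2r}=1/n_{\mathrm{eff}}$. Since $\overline V$ is nonincreasing,

$$\min\{h_*^{2r},\overline V(h_*)\}\le\mathcal R_n\le h_*^{2r}+\overline V(h_*).\qquad∎$$
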